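# Topology of links with positively linked tangent lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikhalkin and Orevkov classified the real algebraic links in $\mathbb{RP}^3$ of maximal encomplexed writhe. Any two tangent lines of such a link are disjoint and positively linked. We classify all smooth links with this property, without assuming algebraicity, both up to isotopy and up to deformations which preserve the property. The deformation classes correspond to marked arrangements of circles and points on the 2-sphere, and each class contains a union of lines and maximally writhed algebraic knots. In particular, a knot with pairwise disjoint tangent lines is, up to reflection, a projective torus knot of type $(d,d-2)$, and a transverse plane meets it in $d$ or $d-2$ points.

## Introduction

A *real algebraic link* is the real locus of a smooth curve in $\mathbb{CP}^3$ defined over $\mathbb R$. Viro [13] attached to it an integer $w$, the *encomplexed writhe*, which is constant in families of smooth real curves. A knot of degree $d$ satisfies $|w|\le (d-1)(d-2)/2$, and is called an *$MW$-knot* in the case of equality. An example is the knot $T_{proj}(d,d-2)$ parametrized by
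$$t\mapsto (e^{i(d-2)t},e^{idt})\in(\mathbb C^2\setminus 0)/\mathbb R^*=\mathbb{RP}^3,\qquad t\in\mathbb R/\pi\mathbb Z .$$
Mikhalkin and Orevkov proved in [8] that every $MW$-knot is isotopic to this one or to its mirror image. They treated irreducible curves of any genus ($MW_\lambda$-links) in [9], and rigid isotopy in [10].

Their proofs use the complex points of the curve. Along the way they find a property of the real locus alone: its tangent lines are pairwise disjoint and positively linked. We show that this property by itself forces rigidity, and we determine all links which have it.

Two oriented lines in $\mathbb{RP}^3$, given by bases $e_1,e_2$ and $e_3,e_4$ of planes in $\mathbb R^4$, are *positively linked* if $\det(e_1,e_2,e_3,e_4)>0$. A component of a link is *straight* if it is a line, and *curved* otherwise. An oriented $C^1$ link is *positively skew* if its tangent lines at any two distinct points, not on a common straight component, are positively linked. All crossings of all plane projections of such a link are positive.

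These links turn out to have degrees, as algebraic curves do.

**Proposition 1.** *For each curved component $K$ of a positively skew link there is an integer $d\ge3$ such that every plane transverse to $K$ meets it in $d$ or $d-2$ points. Both values occur.*

A *scheme* is a finite set of disjoint circles and points on $S^2$, where the two sides of each circle are marked by integers $d$ and $d-2$. Here $d\ge3$ depends on the circle. Schemes are considered up to homeomorphism. In §1 we assign a scheme to each positively skew link. It records the mutual position of the straight components and of the tori swept out by the tangent lines of the curved ones.

**Theorem 1.** *Positively skew links with the same scheme are isotopic. Every scheme is the scheme of a positively skew link whose components are lines and $MW$-knots.*

Call a positively skew link *regular* if it is $C^\infty$ and its curved components have positive torsion, that is, $\det(\gamma,\gamma',\gamma'',\gamma''')>0$ for local lifts $\gamma$ to $\mathbb R^4$. A *deformation* is a path of regular links in which straight components stay straight and curved ones stay curved. The main result is the following classification.

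**Theorem 2.** *Assigning to a link its scheme is a bijection between deformation classes of regular positively skew links and schemes.*

**Corollary 1.** *Let $K\subset\mathbb{RP}^3$ be a $C^1$ knot whose tangent lines at distinct points are disjoint. Then $K$ or its mirror image is isotopic to $T_{proj}(d,d-2)$ for some $d\ge3$. If $K$ is $C^\infty$ with nowhere vanishing torsion, the isotopy can be chosen to preserve all these properties.*

*Proof.* Pairs of distinct points of $K$ form a connected space, so $K$ or its mirror image is positively skew. The sign of the torsion agrees with the sign of the linking, because
$$\det(\gamma(0),\gamma'(0),\gamma(s),\gamma'(s))=\tfrac{s^4}{12}\det(\gamma,\gamma',\gamma'',\gamma''')(0)+O(s^5).$$
The scheme is a single circle, and Theorems 1 and 2 apply. ∎

Thus every knot of any other isotopy type has a plane tangent to it at two points.

**Corollary 2.** *A non-empty regular positively skew link can be deformed to an irreducible algebraic $MW_\lambda$-link if and only if it has no straight components and each circle of its scheme has all the other circles on its side marked $d-2$.*

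*Proof.* By [9; Theorem 3 and Lemmas 3.1, 3.10, 3.11], the positive $MW_\lambda$-links are regular positively skew links and realize exactly these schemes. Apply Theorem 2. ∎

The deformations in Theorem 2 are not algebraic, so it does not imply the rigid isotopy theorem of [10].

Several ingredients come from earlier work. Submanifolds with disjoint tangent spaces were studied by Ghomi and Tabachnikov [5]. The description of positively linked lines by contracting maps goes back to Gluck and Warner [6], and Lemmas 1 and 2 are versions of Kirszbraun's extension argument. For unions of lines, Theorem 2 is [9; Proposition 2.1]. One polygon with positively linked edge lines, possibly together with some lines, is the subject of the sign description of the amplituhedron [1]. Galashin [4] studies such polygons through the same pairs of plane polygons as in §3, and the one-component case of Theorem 2 is closely related to his results. Our proof instead uses the carpenter's rule theorem [2] and the majorization theorem of Reshetnyak and Sallee [11, 12].

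## 1. The scheme of a link (proof of Proposition 1)

Let $L$ be a positively skew link. A line is *positive for $L$* if it is positively linked with all tangent lines of $L$.

**Lemma 1.** *There is a line positive for $L$.*

*Proof.* Splitting bivectors into self-dual and anti-self-dual parts identifies oriented lines with pairs $(p,q)\in S^2\times S^2$. Positive linking means $\langle p,p'\rangle>\langle q,q'\rangle$. The set $X$ of tangent lines of $L$ is a finite union of circles and points. The map $q$ is injective on $X$, so it omits a value $q_0\in S^2$.

Let $(\bar p,\bar q)=\sum\mu_i(p_i,q_i)$ be a convex combination of distinct elements of $X$ with positive weights. Then
$$|\bar p|^2-|\bar q|^2=2\sum_{i<j}\mu_i\mu_j\big(\langle p_i,p_j\rangle-\langle q_i,q_j\rangle\big),$$
which is positive unless the combination has one term. In either case $\bar p\ne0$ and $|\bar p|>\langle q_0,\bar q\rangle$.

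By the minimax theorem there is a vector $y$ with $|y|\le1$ and $\langle y,p\rangle>\langle q_0,q\rangle$ on $X$. Since $\bar p$ never vanishes, there is also a vector $e$ with $\langle e,p\rangle>0$ on $X$. Move $y$ in the direction $e$ until $|y|=1$. Then $(y,q_0)$ is the required line. ∎

Write $\mathbb R^4=\mathbb C^2$ with coordinates $(z,w)$, and let $\ell_\infty=\{z=0\}$ with the complex orientation. We call $L$ *flat* if $\ell_\infty$ is positive for $L$. By Lemma 1, an element of the connected group $GL_4^+(\mathbb R)$ makes $L$ flat.

The lines positively linked with $\ell_\infty$ are the graphs of the real linear maps $Az=uz+v\bar z$, oriented by the $z$-plane. We write $A=(u,v)$ and set
$$Q(A)=\det A=|u|^2-|v|^2 .$$
Two graphs $A,B$ are positively linked if and only if $Q(A-B)>0$. So the tangent lines $(u(x),v(x))$ of a flat link satisfy
$$|v(x)-v(y)|<|u(x)-u(y)| \tag{1}$$
for distinct $x,y$ not on a common straight component. Hence $u$ maps the curved components to disjoint Jordan curves, and the straight ones to distinct points off these curves.

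**Lemma 2.** *Let $L$ be flat and $u_0\notin u(L)$. The set of $v_0$ for which $(u_0,v_0)$ is positive for $L$ is open, convex and non-empty.*

*Proof.* It is the set where the convex function
$$f(v_0)=\max_{x\in L}\big(|v_0-v(x)|^2-|u_0-u(x)|^2\big)$$
is negative. At the minimum of $f$ we have a convex combination $v_0=\sum\mu_iv_i$, where $A_i=(u_i,v_i)$ are distinct tangent lines attaining the maximum and $\mu_i>0$. Then
$$f(v_0)=-\sum_{i<j}\mu_i\mu_jQ(A_i-A_j)-\Big|u_0-\sum\mu_iu_i\Big|^2<0.\qquad∎$$

If a line $\ell$ is positive for a component $K$, the projection from $\ell$ is a covering $K\to\mathbb{RP}^1$. Denote its degree by $n(K,\ell)\ge1$. Every plane through $\ell$ is transverse to $K$ and meets it in $n(K,\ell)$ points.

Let $K$ be a curved component of a flat link. Put $a=n(K,\ell_\infty)$ and $b=a+2\varepsilon$, where $\varepsilon=\pm1$ is the winding number of $u|_K$ about the points inside $u(K)$.

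**Lemma 3.** *Let $A_0=(u_0,v_0)$ be positive for $K$. Then $n(K,A_0)=a$ if $u_0$ is outside $u(K)$, and $n(K,A_0)=b$ if it is inside. In particular $b\ge1$.*

*Proof.* The projection from $A_0$ is given by the argument, modulo $\pi$, of
$$w-A_0z=z\big((u-u_0)+(v-v_0)\bar z/z\big).$$
This argument increases along $K$, since $\arg z$ increases and $Q(A-A_0)>0$ for each tangent line $A$. The total increment of $\arg z$ is $a\pi$. As $|v-v_0|<|u-u_0|$, the second factor has the same winding number as $u-u_0$. The last assertion follows from Lemma 2. ∎

*Proof of Proposition 1.* We may assume the link is flat. The planes tangent to $K$ form a union of pairwise disjoint pencils, parametrized by $K$. This is a closed connected topological surface in the dual projective space. By Alexander duality modulo 2, its complement has at most two components. On the complement the number of intersection points is locally constant, and by Lemmas 2 and 3 it takes the values $a$ and $b$. Put $d=\max(a,b)$. ∎

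The *diagram* of a flat link is the set $u(L)\subset\mathbb C$, with the outer side of each Jordan curve marked $a$ and the inner side marked $b$. Components are numbered, and two diagrams are *the same* if their marks and nesting relations agree. The *scheme* of $L$ is its diagram viewed in $\mathbb C\cup\infty$.

**Lemma 4.** *The scheme does not depend on the way $L$ is made flat. Two links with the same scheme can be made flat with the same diagram.*

*Proof.* For a curved component $K_i$, the number $d_i$ is intrinsic by Proposition 1. So is $n_{ij}=n(K_i,\ell)$, where $\ell$ is a tangent line of another component $K_j$. By Lemma 3, $n_{ij}$ is the mark of the side of the $i$-th circle which contains $u(K_j)$.

These numbers determine the scheme. Indeed, puncture the sphere next to the first circle, on its side marked $d_1$. For $i\neq1$ the puncture is on the side $n_{i1}$ of the $i$-th circle. So we know the outer side of every circle, and hence all nesting relations.

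If $L$ and $L'$ are flat and have the same scheme, use Lemma 2 to choose positive lines over corresponding regions of the two schemes. Send these lines to $\ell_\infty$. By Lemma 3 the new diagrams have the same outer marks $a_i$. In both, $u(K_j)$ is inside $u(K_i)$ exactly when $n_{ij}\ne a_i$. ∎

## 2. The scheme determines the isotopy type (proof of Theorem 1)

*Existence.* Puncture the sphere and realize the scheme by round circles with centers $c_j$ and radii $r_j$, where points have radius zero. Arrange that the $i$-th and $j$-th circles are at distance greater than $(r_i+r_j)/2$. For this it suffices to choose the circles recursively, making those inside a given circle small and placing them in the concentric disk of a quarter of its radius.

To a point $c$ assign the line $w=cz$. To a circle with center $c$, radius $r$, outer mark $a$ and inner mark $b=a+2\varepsilon$ assign the knot
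$$z=e^{iat},\qquad w=c\,e^{iat}+\frac{ra}{m}\,e^{ibt},\qquad m=\frac{a+b}2\ge2 .$$
This is an image of $T_{proj}(m+1,m-1)$ under $GL_4^+(\mathbb R)$, hence an $MW$-knot. Its tangent lines are
$$u=c+re^{2i\varepsilon t},\qquad v=-\frac{\varepsilon r}{m}\,e^{2imt}.$$
Inequality (1) holds on one component because $|\sin mt|<m|\sin t|$ for $t\notin\pi\mathbb Z$. It holds between components because $|v|\le r/2$. The resulting link is regular and has the prescribed scheme.

*Uniqueness.* By Lemma 4 it suffices to show that the diagram of a flat link determines its isotopy type. The coordinates $\alpha=\arg z$ and $\zeta=w/z$ identify $\mathbb{RP}^3\setminus\ell_\infty$ with $(\mathbb R/\pi\mathbb Z)\times\mathbb C$. In these coordinates $L$ is the closed braid $\zeta=u+ve^{-2i\alpha}$.

Keep the covering $\alpha:L\to\mathbb R/\pi\mathbb Z$ fixed and consider
$$\zeta_\lambda=u+\lambda ve^{-2i\alpha},\qquad 0\le\lambda\le1 .$$
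By (1), the function $\zeta_\lambda$ separates the points of each fiber of $\alpha$. So $L$ is isotopic to the closed braid $\zeta=u$.

By the Schoenflies theorem, an isotopy of $\mathbb C$ takes $u(L)$ to the round circles and points chosen above. Parametrize a curved component so that $\alpha=at$. On it we now have $\zeta=c+re^{2i\varepsilon h(t)}$, where $h$ is increasing and $h(t+\pi)=h(t)+\pi$. Finally, deform $h$ linearly to the identity. All these homotopies go through closed braids, and the final braid depends only on the diagram. ∎

## 3. Reduction to polygons

In §§3–5 all links are regular. A deformation through flat links is called *flat*. In this section and the next there are no straight components.

**Lemma 5.** *Passing to tangent lines identifies flat links with finite lists of smooth closed curves $(u,v)$ in $\mathbb C^2$ which satisfy (1) and*
$$u'=\rho e^{i\varphi},\qquad v'=\rho e^{i\psi},\qquad \rho>0,\qquad \psi'>|\varphi'| . \tag{2}$$
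*Along a component, $\varphi$ and $\psi$ have total increments $2\pi\varepsilon$ and $2\pi(d-1)$.*

*Proof.* Lift a component to $\gamma=(z,w)$ with $z=e^{i\alpha}$ and $\alpha'>0$. The tangent line $A$ is defined by $w=Az$ and $w'=Az'$, so $A'z=0$. Put $\nu=A'z'$. Then $w''-Az''=\nu$, and $w'''-Az'''$ differs from $\nu'$ by a multiple of $\nu$. Hence
$$\det(\gamma,\gamma',\gamma'',\gamma''')=\det(z,z')\det(\nu,\nu').$$
So the torsion is positive exactly when $A'\xi=2\rho e^{i\beta}\operatorname{Im}(e^{-i\alpha}\xi)$ with $\rho>0$ and $\beta'>0$. This is (2), with $\varphi=\beta-\alpha-\pi/2$ and $\psi=\beta+\alpha+\pi/2$.

Conversely, given (2), put $\alpha=(\psi-\varphi-\pi)/2$ and $\gamma=(e^{i\alpha},Ae^{i\alpha})$. Then $A'e^{i\alpha}=0$, so $A$ is the tangent line of $\gamma$, and (1) implies that the link is embedded.

The increment of $\varphi$ is $2\pi\varepsilon$ because $u$ is a simple curve. That of $\psi$ is therefore $2\pi(a+\varepsilon)=2\pi(d-1)$. ∎

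Parametrize each curve $X=(u,v)$ with constant speed $l$ and period 1:
$$X(s)=X(0)+l\int_0^s(e^{i\varphi},e^{i\psi}).$$
Then
$$Q(X(t)-X(s))=l^2\int_s^t\!\!\int_s^t\big(\cos(\varphi(x)-\varphi(y))-\cos(\psi(x)-\psi(y))\big)\,dx\,dy. \tag{3}$$

We now allow $\varphi$ and $\psi$ to be discontinuous. A *rough link* with parameters $0<\kappa<1$ and $0<\delta<1/2$ is a finite list of closed curves of this form, where $\varphi,\psi$ change by constant multiples of $2\pi$ under $s\mapsto s+1$, such that:

- (a) $|\varphi(t)-\varphi(s)|\le\kappa(\psi(t)-\psi(s))$ for $s<t$;
- (b) $\psi(s+\delta)-\psi(s)\le\pi/2$;
- (c) $Q(X(t)-X(s))>0$ for $\delta\le t-s\le1-\delta$, and $Q$ is positive on differences of points of different curves.

A *rough path* is a family of rough links with fixed $\kappa,\delta$, in which $l$ and $X(0)$ vary continuously and $\varphi,\psi$ vary continuously in the uniform norm.

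We need a standard way to close a curve. Suppose that the distribution of $e^{i\theta(s)}$, $s\in[0,1]$, has no atom of mass $\ge1/2$. Then there is a unique $c$ in the open unit disk, the conformal barycenter [3, 7], such that
$$e^{i\theta^\sharp}=\frac{e^{i\theta}-c}{1-\bar ce^{i\theta}},\qquad \theta^\sharp=\theta+2\arg(1-ce^{-i\theta}),$$
has mean zero. The point $c$ depends continuously on the distribution, and it vanishes if $e^{i\theta}$ already has mean zero. Note that $\theta^\sharp$ is the composition of $\theta$ with a diffeomorphism of $\mathbb R$ which is $C^1$-close to the identity when $c$ is small.

The condition on atoms is open, and it holds for the functions $\varphi,\psi$ of a rough link. Otherwise $e^{i\theta}$, having mean zero, would take only two opposite values almost everywhere, contrary to (a) and (b).

**Lemma 6.** *Suppose a rough path joins a flat link $L$ to a rough link $Z$. Then $L$ can be flatly deformed to a link whose curves $X$ are uniformly as close as we wish to those of $Z$. If $Z$ is itself a flat link, then $L$ can be flatly deformed to $Z$.*

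*Proof.* Convolve all the functions $\varphi,\psi$ on the path with a Gaussian of variance $\tau$. This preserves (a) and (b), and makes the functions smooth with $\psi'>0$. Then apply $\sharp$ to each of them.

As $\tau\to0$ the convolutions converge in $L^1$, uniformly along the path. So the barycenters tend to zero and the curves $X$ converge uniformly. For small $\tau$ we therefore have $\psi'>|\varphi'|$ and $\psi(s+\delta)-\psi(s)<\pi$, and (c) persists by compactness.

Formula (3) now gives $Q(X(t)-X(s))>0$ for $0<t-s\le\delta$. Since the curves are closed, the same holds for $1-\delta\le t-s<1$. By Lemma 5 we have obtained a flat deformation. At an end of the path which is a flat link, letting $\tau$ decrease to zero joins the smoothed link to the original one. ∎

A *polygonal link* is a finite list of pairs $(U,V)$ of closed $N$-gons in $\mathbb C$ with the following properties.

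- In each pair, all $2N$ sides have the same length.
- All signed exterior angles of the polygons $V$ lie in $(0,\pi/4]$.
- The polygons $U$ *dominate* the polygons $V$: we have $|U_i-U_j|>|V_i-V_j|$ for any two distinct vertices, of one polygon or of different polygons, which are not the ends of a side.

**Lemma 7.** *(i) A path of polygonal links is a rough path with $\delta=2/N$. The polygons $U$ of a polygonal link are simple and pairwise disjoint.*

*(ii) Put $\theta_N(s)=\theta(\lfloor Ns\rfloor/N)$. For a flat link $L$ and large $N$, replacing $\varphi,\psi$ by $\varphi_N^\sharp,\psi_N^\sharp$ gives a polygonal link, joined to $L$ by a rough path with $\delta=2/N$.*

*Proof.* (i) The inequality $|U_{j+1}-U_{j-1}|>|V_{j+1}-V_{j-1}|$ says that the exterior angle of $U$ at $j$ is smaller in absolute value than that of $V$. This gives (a), with a uniform $\kappa$ by compactness. Condition (b) is clear.

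The form $Q$ vanishes on the sides of $X=(U,V)$. Hence $Q(X(t)-X(s))$ is affine in each variable while $s$ and $t$ stay on given sides. It is thus a weighted mean of its four non-negative values at the ends of these sides. If $2\le N(t-s)\le N-2$, a pair of non-adjacent vertices has positive weight in this mean. For different curves all four values are positive. This proves (c).

Condition (c) shows that $u$ separates the corresponding points. On intervals shorter than $2/N$, the map $u$ is injective by (a) and (b).

(ii) Use the path $((1-\lambda)\theta+\lambda\theta_N)^\sharp$ for $\theta=\varphi,\psi$. The barycenters tend to zero as $N\to\infty$, so (a) holds with some $\kappa<1$.

Fix $\delta_0>0$ so small that (b) holds with $\delta=\delta_0$ for all large $N$. Uniform convergence gives (c) with $\delta=\delta_0$. For $2/N\le t-s\le\delta_0$ positivity follows from (3), since $\psi$ is not almost everywhere constant on $[s,t]$. The complementary intervals follow by closedness. Finally, the exterior angles of $V$ are positive and $O(1/N)$. ∎

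## 4. Expansion of polygons (proof of Theorem 2 for knots)

A family of disjoint closed curves in the plane is *separated* if some line misses it and has curves of the family on both sides. We use the following two results.

**Carpenter's rule theorem** ([2; Theorem 1]). *Suppose that a finite family of disjoint simple closed polygons is not separated and has a non-convex outermost polygon. Then it admits a continuous motion which preserves side lengths and decreases no distance between vertices. The distance between two vertices increases unless they lie on a common straight piece, or on or inside a common convex polygon.*

**Majorization theorem** ([11, 12]). *For every closed polygon in a Euclidean space there is a convex plane polygon, possibly degenerate, with the same consecutive side lengths, in which no distance between vertices is smaller.*

**Lemma 8.** *A polygonal link can be deformed, with the polygons $V$ fixed, so that the family of polygons $U$ either becomes separated or has just one outermost polygon, which is convex.*

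*Proof.* Fix one vertex of the family $U$. The families with the given side lengths which dominate $V$ form a semialgebraic set. Let $\Omega$ be its component containing the initial family.

If $\Omega$ is unbounded, it contains a family of arbitrarily large diameter. Projection to the direction of the diameter shows that such a family is separated.

If $\Omega$ is bounded, consider the product of the quantities $|U_i-U_j|^2-|V_i-V_j|^2$ over all pairs of non-adjacent vertices. It is positive on $\Omega$ and zero on $\overline\Omega\setminus\Omega$, so it attains its maximum in $\Omega$. Suppose the maximizing family is not separated. By the carpenter's rule theorem, all its outermost polygons are convex.

If there were at least two of them, we could add a small non-convex polygon outside them but inside their common convex hull. The enlarged family would still not be separated. The theorem would then give a motion increasing the product, a contradiction. ∎

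**Lemma 9.** *Let $V$ be an equilateral plane polygon whose exterior angles lie in $(0,\pi/4]$ and have sum at least $4\pi$. Then some polygon with the same side lengths dominates $V$.*

*Proof.* Let $U$ be given by the majorization theorem. It is not degenerate, since otherwise the two neighbors of some vertex would coincide. Call a pair of vertices *tight* if its distances in $U$ and $V$ are equal. We may assume that some diagonal is tight.

A tight diagonal passes through the interior of $U$. Otherwise a chain of at least two sides joining its ends would be straight in $U$, and hence in $V$.

*If two tight diagonals $ik$ and $jl$ cross, then all pairs among $i,j,k,l$ are tight.* Indeed, there is a relation $\sum c_pU_p=0$ with $\sum c_p=0$, $c_i,c_k>0$ and $c_j,c_l<0$. For any points $Y_p$ we have
$$\Big|\sum c_pY_p\Big|^2=-\sum_{p<q}c_pc_q|Y_p-Y_q|^2 .$$
This is zero for $U$ and non-negative for $V$. The terms $ik$ and $jl$ are the same for both polygons. The other four terms have positive coefficients and are no larger for $V$, so they are equal too.

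Let $S$ be a maximal set of pairwise tight vertices containing the ends of a tight diagonal. It does not contain all vertices, because the exterior angles of $U$ sum to $2\pi$. Choose $i,k\in S$ which are cyclically consecutive in $S$ and have a vertex between them. Then $ik$ is a tight diagonal.

Suppose a tight diagonal $jl$ crosses $ik$, with $j$ in the gap between $i$ and $k$. For every $p\in S\setminus\{i,k,l\}$, one of $ip$ and $kp$ crosses $jl$. So $j$ forms a tight pair with each element of $S$, contrary to maximality. Thus every tight diagonal has both ends in one of the two chains into which $i$ and $k$ divide $U$.

In each chain, increase all interior angles by the same small amount. For a tight diagonal $pq$ of the chain, the derivative of $|U_p-U_q|^2$ is four times the sum of the areas of the triangles $U_pU_jU_q$ over the intermediate vertices $j$. This is positive.

In particular the distance from $i$ to $k$ grows in both chains. Choose the two amounts so that the new distances agree, and join the chains again. All tight diagonals have become longer. The other diagonals remain longer than in $V$ by continuity. ∎

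**Lemma 10.** *Two flat curved knots with the same diagram are joined by a flat deformation.*

*Proof.* Scaling and translating $X$, we may assume that $l=1$ and $X(0)=0$ for both knots. By Lemma 5, their functions $\psi^0,\psi^1$ have the same total increment $2\pi(d-1)\ge4\pi$. Put
$$\psi^\lambda=((1-\lambda)\psi^0+\lambda\psi^1)^\sharp,$$
and let $V_\lambda$ be the polygon defined by $(\psi^\lambda_N)^\sharp$. For large $N$, every $V_\lambda$ satisfies the hypothesis of Lemma 9.

By Lemmas 7 and 8, the knots are joined by rough paths to polygonal links $(U_0,V_0)$ and $(U_1,V_1)$, where $U_0,U_1$ are convex and have the same orientation. By Lemmas 6 and 7, it remains to join these two polygonal links.

For a closed $N$-gon $P$ with sides $1/N$, in a Euclidean space of any dimension, let $g(P)$ be the vector of squared lengths of its diagonals. The set $G$ of these vectors is compact. It is also convex, as one sees from the polygon $(\sqrt{1-\mu}\,P,\sqrt\mu\,P')$. We compare vectors coordinatewise.

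By Lemma 9, the convex set $\{x\in G: x>g(V_\lambda)\}$ is non-empty for each $\lambda$. A partition of unity gives a path $x_\lambda\in G$ with
$$x_\lambda>g(V_\lambda),\qquad x_0=g(U_0),\qquad x_1=g(U_1).$$
Let $y_\lambda$ be obtained by subtracting $\eta$ from all coordinates of $x_\lambda$, where $\eta>0$ is so small that $y_\lambda>g(V_\lambda)$. Let $r_\lambda$ maximize
$$\sum_e\log(x_e-y_{\lambda,e})\quad\text{on}\quad\{x\in G:x>y_\lambda\}.$$
The maximizer is unique by strict concavity, so it depends continuously on $\lambda$.

By the majorization theorem there is a convex plane polygon $P_\lambda$ with $g(P_\lambda)\ge r_\lambda$. Maximality forces $g(P_\lambda)=r_\lambda$. Thus $P_\lambda$ dominates $V_\lambda$, and its angles depend continuously on $\lambda$. Give it the orientation of $U_0$.

Since $r_0>y_0$, each exterior angle of $P_0$ is at most the corresponding angle of $U_0$ plus $o(1)$ as $\eta\to0$. For both polygons these angles sum to $2\pi$. Hence $P_0\to U_0$ up to rigid motion, and likewise $P_1\to U_1$.

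For small $\eta$, join $U_i$ to $P_i$ ($i=0,1$) by a rigid motion, followed by linear interpolation of the side directions closed up by $\sharp$. This preserves domination, which is an open condition. Together with the path $(P_\lambda,V_\lambda)$, this joins the two polygonal links. ∎

## 5. The scheme determines the deformation class (proof of Theorem 2)

Straight components are now allowed again.

**Lemma 11.** *Let $L_t$, $0\le t\le1$, be a flat deformation. Let $A_0$ and $A_1$ be graphs positive for $L_0$ and $L_1$ respectively, lying over corresponding regions of the diagrams. Then $L_0\cup A_0$ can be flatly deformed to $L_1\cup A_1$.*

*Proof.* Consider the graphs positive for $L_t$ which lie over the given region. By Lemma 2 they form an open set which projects onto a connected set with convex fibers. So this set is non-empty and path connected.

A line positive for $L_t$ stays positive for nearby values of $t$. Divide $[0,1]$ into finitely many intervals, on each of which one line is positive throughout. At the ends of these intervals, pause the deformation and move the line. ∎

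*Proof of Theorem 2.* The scheme is constant under deformations: locally one line remains positive, and the diagram moves by an isotopy. Every scheme was realized by a regular link in §2. By Lemma 4 and the connectedness of $GL_4^+(\mathbb R)$, it remains to prove the following.

> *Flat links $L,L'$ with the same diagram are joined by a flat deformation which respects the numbering of components.*

We use induction on the number $n$ of curved components. By Lemma 11, the statement for a diagram follows from the statement for the same diagram with its points removed. This settles $n=0$ and, together with Lemma 10, also $n=1$. Let $n\ge2$, and assume there are no straight components.

*Case 1: the diagram has at least two outermost circles.*

Given flat links $L_1,\dots,L_k$, translate the tangent lines of $L_j$ by $(c_j,0)$. This is the action of $(z,w)\mapsto(z,w+c_jz)$. If the points $c_j\in\mathbb C$ are far enough apart, the union is a flat link by (1). Such $k$-tuples of points form a connected set, and the tangent lines stay bounded during a flat deformation. So the flat deformation class of the union depends only on the classes of the $L_j$. We call it their *sum*. This operation is commutative and associative.

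By Lemmas 7, 8 and 6, we can flatly deform $L$ until its diagram is separated by a line. Moving the two parts away from each other, perpendicularly to this line, preserves (1). Hence the class of $L$ is a sum of two classes.

Repeating this, we write the class of $L$ as a sum of classes of links with one outermost circle each. The diagrams of the summands are determined by the diagram of $L$, and each has fewer than $n$ circles. By induction, $L$ and $L'$ have the same summands. So they are flatly deformation equivalent. By Lemma 11, this case also holds when straight components are present.

*Case 2: the diagram has one outermost circle $C$.*

By Lemma 2, choose graphs $A$ and $A'$, positive for $L$ and $L'$ respectively, over the region immediately inside $C$. They are positive for the positively skew links $L\cup\ell_\infty$ and $L'\cup\ell_\infty$.

Make these two links flat by sending $A$ and $A'$ to infinity. By the proof of Lemma 4, the new diagrams are the same. In them, $C$ and the circles which were immediately inside it are all outermost. By Case 1 there is a deformation $L_t\cup\ell_t$ from $L\cup\ell_\infty$ to $L'\cup\ell_\infty$.

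Choose a path $g_t\in GL_4^+(\mathbb R)$ with $g_0=1$ and $g_t\ell_t=\ell_\infty$ as oriented lines. Then $g_tL_t$ is a flat deformation from $L$ to $g_1L'$. The stabilizer of the oriented line $\ell_\infty$ in $GL_4^+(\mathbb R)$ is connected and preserves flatness. So $g_1L'$ can be flatly deformed to $L'$. ∎
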